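\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dual}{{\scriptscriptstyle\vee}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\JJJ}{{\mathcal J}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\KKK}{{\mathcal K}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\VVV}{{\mathcal V}}
\newcommand{\lra}{\longrightarrow}

\title[The integrable system of K3-Fano flags]{A direct construction of the integrable system of K3-Fano flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

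\begin{document}

\begin{abstract}
By a theorem of Markushevich, the intermediate Jacobians of the Fano 3-folds
with a fixed anticanonical K3 surface $S$ form a Lagrangian fibration.
We give a short proof, based on Serre duality and integration over $S$,
which needs no mixed Hodge theory and no computation of the derivative of a
period map.
\end{abstract}
\maketitle

\section*{Introduction}

A K3-Fano flag is a pair $(S,V)$ in which $V$ is a smooth complex Fano 3-fold
and $S\in|-K_V|$ is a smooth surface. Flags of genus $g$, together with an
identification of the Picard lattice of $V$ with a given lattice $R$ under
which $-K_V$ is a given element, are parametrized by Beauville's stack
$\FFF^R_g$ \cite{B2}. Forgetting $V$ gives a morphism $s^R_g$ to the stack
$\KKK^R_g$ of $R$-polarized K3 surfaces. Its fiber $\FFF^R_S$ over $S$ carries
a universal family of Fano 3-folds, and Markushevich \cite{M1} proved that the
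relative intermediate Jacobian $\JJJ\to\FFF^R_S$ of this family is a
Lagrangian fibration for a global holomorphic symplectic form on $\JJJ$.
The purpose of this note is to give a simpler proof, valid for all $R$ and $S$
and over the whole of $\FFF^R_S$.

The idea is as follows. Over a small ball $B$, the total space $\VVV$ of the
universal family contains $S\times B$. Every class in $H^3(\VVV,\CC)$ is
represented by a closed 3-form $\varphi$ with no $(0,3)$-component. If $\sigma$
is a nonzero holomorphic 2-form on $S$, then the integral
$$
\int_S\varphi\wedge\sigma
$$
along the fibers of $S\times B\to B$ is a closed holomorphic 1-form on $B$.
Serre duality shows that these 1-forms identify $\JJJ$ with the quotient of
$T^*B$ by a lattice of closed forms, and such a quotient inherits the
canonical symplectic structure of $T^*B$.

Special cases of the theorem were first obtained from Hilbert schemes and
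moduli of sheaves on $S$: see Hassett--Tschinkel \cite{HT} for intersections
of two quadrics, Beauville \cite{B1} for cubics, and Iliev--Manivel \cite{IM}
for generic prime Fano 3-folds.

The general proof in \cite{M1} adapts the argument of Donagi--Markman
\cite{DM} for Calabi--Yau 3-folds. It lifts the 3-cycles of $V$ to
$V\setminus S$ and differentiates the periods of a logarithmic 3-form over the
lifts. This involves the variation of mixed Hodge structures on
$H^3(V\setminus S)$ and the expression of its Gauss--Manin connection through
the logarithmic Kodaira--Spencer class. The shortest version of the argument
known to us is in \cite{M2}, where it is applied to cubic 5-folds; it omits
the cubic condition of \cite{DM} but keeps all the ingredients just listed.
None of them is needed here, because our 1-forms are closed by construction.
We share with these papers Beauville's theorem on the smoothness and dimension
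of the base, and the final descent from $T^*B$, which is classical
(see \cite{Du}, \cite{DM}).

The two devices that we use have precedents. Closed 1-forms are produced by
fiber integration in Hitchin's work \cite{Hi} on families of Lagrangian
submanifolds. In a related spirit, Laza--Sacc\`a--Voisin
\cite[Sect.~1]{LSV} obtain a closed 2-form on the relative intermediate
Jacobian of a linear system by pairing a fixed cohomology class with an
algebraic cycle. The duality between restriction to an anticanonical divisor
and a coboundary map underlies Tyurin's construction of Lagrangian
subvarieties (see \cite{B3}), and it is used in \cite[Sect.~3]{B2}. We also
mention Aguilar--Green--Griffiths \cite{AGG}, who express the differential of
the Abel--Jacobi map of $V$ in terms of $\sigma$, working with the logarithmic
3-form.

In Sect.~\ref{flags}, we describe the universal family and its intermediate
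Jacobian. In Sect.~\ref{integration}, we construct the 1-forms on the base.
The theorem is deduced in Sect.~\ref{symplectic}, where we also compare the
resulting symplectic form with that of \cite{M1}.

\section{Families of K3-Fano flags}\label{flags}

Fix an $R$-polarized K3 surface $S$ and a generator $\sigma$ of
$H^0(S,\Omega^2_S)$. An object of
$\FFF^R_S=\FFF^R_g\times_{\KKK^R_g}\Spec\CC$ over a base $B$ is a family
$f:\VVV\to B$ of $R$-polarized Fano 3-folds with an embedding
$S\times B\subset\VVV$ over $B$, which is anticanonical in each fiber and
compatible with the polarizations. Isomorphisms of such objects are the
identity on $S$.

Beauville \cite[Theorem and Sect.~3]{B2} shows that $\FFF^R_g$ is a
Deligne--Mumford stack and that $s^R_g$ is smooth, of relative dimension
$b_3(V)/2$ at $(S,V)$. From now on, $B$ is an \'etale chart of $\FFF^R_S$, or
an open subset of one in the classical topology. Thus $B$ is a complex
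manifold, and for any fiber $V=V_b$ of $f$ we have
\begin{equation}\label{dim}
\dim T_bB=b_3(V)/2.
\end{equation}
A tangent vector $a\in T_bB$ defines a vector field $\hat a=(0,a)$ on
$S\times B$ along $S\times\{b\}$. We regard $\hat a$ as a section over
$S\subset V$ of the bundle
$$
\Theta=\TTT_\VVV|_V .
$$

\begin{lemma}\label{rigid}
If $\hat a$ extends to a holomorphic section of $\Theta$ over $V$, then $a=0$.
\end{lemma}

\begin{proof}
Let $v$ be an extension. The map $df(v):V\to T_bB$ is holomorphic, hence
constant, and equals $a$ on $S$. So $v$ is a morphism $V\times D\to\VVV$
extending the inclusion of $V$ and lying over $a:D\to B$, where
$D=\Spec\CC[\epsilon]/(\epsilon^2)$. The induced morphism
$V\times D\to\VVV\times_BD$ of flat $D$-schemes is the identity modulo
$\epsilon$, hence an isomorphism. It is the identity on $S\times D$ since
$v|_S=\hat a$, and it preserves the $R$-polarization since the Picard scheme
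of $V$ is discrete. Thus $a$ gives the trivial first order deformation in
$\FFF^R_S$. As $B\to\FFF^R_S$ is \'etale, $a=0$.
\end{proof}

We next recall the definition of $\JJJ$. By Kodaira vanishing,
\begin{equation}\label{kodaira}
H^q(V,\OOO_V)=0\quad\text{for }q>0.
\end{equation}
Hence $H^3(V,\CC)=H^{2,1}\oplus H^{1,2}$, and the quotient
$H^3(V,\CC)/F^2=H^2(V,\Omega^1_V)$ has dimension $b_3(V)/2$. If a class is
represented by a closed 3-form with no $(0,3)$-component, its image in this
quotient is the Dolbeault class of the $(1,2)$-component
(see \cite[Ch.~7, 8]{Vo}). Let $\HHH=R^3f_*\CC\otimes\OOO_B$, and let
$\EEE=\HHH/F^2\HHH$ be the holomorphic quotient bundle with fibers
$H^2(V_b,\Omega^1_{V_b})$. Then
$$
\JJJ|_B=\EEE/\Lambda,
$$
where $\Lambda\subset\EEE$ is the family of lattices which is the image of
$R^3f_*\ZZ$.

\section{Integration over the K3 surface}\label{integration}

Let $b\in B$ and $V=V_b$. By \eqref{kodaira}, the cotangent sequence
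$$
0\lra T^*_bB\otimes\OOO_V\lra\Theta^\dual\lra\Omega^1_V\lra0
$$
shows that each $\xi\in H^2(V,\Omega^1_V)$ has a unique lift
$\tilde\xi\in H^2(V,\Theta^\dual)$. We restrict the lift to $S$ and contract
it with $\hat a$ to get a class
$\langle\hat a,\tilde\xi|_S\rangle\in H^2(S,\OOO_S)$. This defines a linear map
\begin{equation}\label{mu}
\mu_b:H^2(V,\Omega^1_V)\lra T^*_bB,\qquad
\mu_b(\xi)(a)=\int_S\langle\hat a,\tilde\xi|_S\rangle\wedge\sigma .
\end{equation}

\begin{proposition}\label{iso}
The map $\mu_b$ is an isomorphism.
\end{proposition}

\begin{proof}
Denote by $\delta$ the coboundary maps of the exact sequence
\begin{equation}\label{ideal}
0\lra\OOO_V(-S)\lra\OOO_V\lra\OOO_S\lra0
\end{equation}
and of its tensor product with $\Theta$. Coboundaries commute with cup
products, so
\begin{equation}\label{cup}
\langle\delta\hat a,\tilde\xi\rangle=\delta\langle\hat a,\tilde\xi|_S\rangle
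\quad\text{in }H^3(V,\OOO_V(-S)).
\end{equation}
Suppose that $\mu_b(\xi)(a)=0$ for all $\xi$. Integration against $\sigma$ is
an isomorphism $H^2(S,\OOO_S)\to\CC$, so the right hand side of \eqref{cup}
vanishes for all $\tilde\xi\in H^2(V,\Theta^\dual)$. Since
$\OOO_V(-S)\simeq\Omega^3_V$, the pairing
$$
H^1(V,\Theta(-S))\times H^2(V,\Theta^\dual)\lra H^3(V,\OOO_V(-S))
$$
is perfect by Serre duality. Therefore $\delta\hat a=0$, that is, $\hat a$
extends to $V$, and $a=0$ by Lemma \ref{rigid}. This proves that $\mu_b$ is
surjective. By \eqref{dim}, its source and target have the same dimension.
\end{proof}

\begin{proposition}\label{closed}
Let $\gamma$ be a section of the local system $R^3f_*\CC$ over $B$, and let
$\xi_b$ be the image of $\gamma_b$ in $H^2(V_b,\Omega^1_{V_b})$. Then
$b\mapsto\mu_b(\xi_b)$ is a closed holomorphic $1$-form on $B$.
\end{proposition}

\begin{proof}
We may assume that $B$ is a ball. Then $f$ is differentiably trivial, so
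$\gamma$ is represented by a closed $C^\infty$ 3-form $\varphi$ on $\VVV$.
By \eqref{kodaira} and base change, $R^qf_*\OOO_\VVV=0$ for $q>0$, whence
$H^3(\VVV,\OOO_\VVV)=H^3(B,\OOO_B)=0$. The $\bar\partial$-closed form
$\varphi^{0,3}$ is therefore equal to $\bar\partial\beta$ for a $(0,2)$-form
$\beta$. After replacing $\varphi$ by $\varphi-d\beta$, we have
$$
\varphi^{0,3}=0,\qquad
\bar\partial\varphi^{1,2}=(d\varphi)^{1,3}=0 .
$$
View $\varphi^{1,2}$ as a $(0,2)$-form with values in $\Omega^1_\VVV$. On
$V=V_b$ it induces a $\bar\partial$-closed $(0,2)$-form with values in
$\Theta^\dual$ which lifts $(\varphi|_V)^{1,2}$, and which consequently
represents $\tilde\xi_b$.

Let $\lambda$ be the integral of the closed 5-form
$\varphi|_{S\times B}\wedge\sigma$ along the fibers of $S\times B\to B$.
By the Stokes formula, $\lambda$ is a closed 1-form. Its value on a
complexified tangent vector $w$ at $b$ is
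$$
\lambda(w)=\int_{S\times\{b\}}\bigl((0,w)\lrcorner\,\varphi\bigr)\wedge\sigma,
$$
and only the $(0,2)$-component of $(0,w)\lrcorner\,\varphi$ contributes to the
integral. For $w$ of type $(0,1)$, this component is
$(0,w)\lrcorner\,\varphi^{0,3}=0$. So $\lambda$ is a closed $(1,0)$-form, and
in particular it is holomorphic. For $w=a$ of type $(1,0)$, the component is
$\hat a\lrcorner\,\varphi^{1,2}$, whose restriction to $S$ represents
$\langle\hat a,\tilde\xi_b|_S\rangle$. Hence $\lambda(a)=\mu_b(\xi_b)(a)$.
\end{proof}

\section{Symplectic structure}\label{symplectic}

\begin{theorem}[Markushevich, \cite{M1}]
The relative intermediate Jacobian $\JJJ$ carries a holomorphic symplectic form
for which $\JJJ\to\FFF^R_S$ is a Lagrangian fibration and the zero section is
Lagrangian.
\end{theorem}

\begin{proof}
We first work over a chart $B$. The maps $\mu_b$ define a fiberwise linear map
$\mu:\EEE\to T^*B$. The images of the local sections of $R^3f_*\CC$ generate
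$\EEE$, and by Proposition \ref{closed}, $\mu$ takes them to closed holomorphic
1-forms. So $\mu$ is holomorphic, and by Proposition \ref{iso} it is an
isomorphism of vector bundles. It gives an identification
$$
\JJJ|_B\simeq T^*B/\mu(\Lambda),
$$
where the local sections of $\mu(\Lambda)$ are closed 1-forms.

Let $\eta$ be the tautological 1-form on $T^*B$, and $p:T^*B\to B$ the
projection. The translation by a 1-form $\lambda$ pulls $\eta$ back to
$\eta+p^*\lambda$, so it preserves the symplectic form $d\eta$ when $\lambda$
is closed. Hence $d\eta$ descends to a holomorphic symplectic form $\omega$ on
$\JJJ|_B$. The fibers and the zero section are Lagrangian because this is so
in $T^*B$.

Finally, \eqref{mu} involves only the family $S\times B\subset\VVV\to B$ and
the fixed form $\sigma$. Thus $\mu$, and with it $\omega$, is compatible with
\'etale base change and with all isomorphisms in $\FFF^R_S$. The forms
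constructed over the charts therefore define a global form on $\JJJ$.
\end{proof}

\begin{remark}
The form $\omega$ agrees with that of \cite{M1} up to a constant factor.
Indeed, if we compute $\delta\hat a$ from local extensions of $\hat a$ that
project to $a$, we obtain a cocycle with values in $\TTT_V(-S)$, which
represents the Kodaira--Spencer class $\kappa(a)$. Let $\alpha$ be the section
of $\Omega^3_V(S)$ with $\Res\alpha=\sigma$. Multiplication by $\alpha$ turns
\eqref{ideal} into the residue sequence, whose coboundary
$H^2(S,\Omega^2_S)\to H^3(V,\Omega^3_V)$ multiplies integrals by $\pm2\pi i$.
So \eqref{cup} becomes
$$
\int_V(\kappa(a)\lrcorner\,\alpha)\wedge\xi=\pm2\pi i\,\mu_b(\xi)(a),
$$
the sign depending only on conventions. The left hand side is the pairing by
which $\EEE$ is identified with $T^*B$ in \cite{M1}.
\end{remark}

\end{document}
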